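\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Deg}{Deg}
\newcommand{\HHom}{\mathop{\mathcal Hom}\nolimits}
\newcommand{\EEnd}{\mathop{\mathcal End}\nolimits}
\newcommand{\EExt}{\mathop{\mathcal Ext}\nolimits}
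\newcommand{\ot}{\otimes}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\ki}{\mathcal I}
\newcommand{\kj}{\mathcal J}
\newcommand{\kn}{\mathcal N}
\newcommand{\ko}{\mathcal O}
\newcommand{\kr}{\mathcal R}
\newcommand{\ky}{\mathcal Y}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\gS}{\mathfrak S}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1} -- \emph{#2.}\ }

\begin{document}

\title[Sheaves of given complete type]{Sheaves of given complete type on arbitrary curves and on primitive multiple surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet proved that the quasi locally free sheaves of given complete type on a primitive multiple curve form an irreducible set. We show that this holds on every projective curve, for the sheaves locally isomorphic to any given coherent sheaf. We then extend it to primitive multiple surfaces, for sheaves of bounded instability and large second Chern classes. There it holds for the local type $\bigoplus m_j\ko_{X_{n_j}}$ when no two consecutive $m_j$ equal $1$, and every other type gives a counterexample. In the same range we determine when such sheaves exist and when they can be slope stable. This yields irreducible components of the moduli spaces of stable sheaves.
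\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex scheme $Y$ is a \emph{primitive multiple scheme} of multiplicity $n$ if $X=Y_{red}$ is smooth and connected and $Y$ is locally isomorphic to $X\times\Spec\CC[z]/(z^n)$ (cf. \cite{BF}, \cite{D3}). We always take $X$ projective. Let $\ki$ be the ideal of $X$, $L=\ki/\ki^2$, $X_k$ the subscheme defined by $\ki^k$, and $\ko_k=\ko_{X_k}$. A coherent sheaf $\ke$ on $Y$ is \emph{quasi locally free} if it is locally isomorphic to a sum
\begin{equation}\label{type}
\bigoplus_{j=1}^s m_j\ko_{n_j},\qquad 0=n_0<n_1<\cdots<n_s\le n,\quad m_j\ge1,
\end{equation}
called its \emph{type}. The sheaves $G_a(\ke)=\ki^a\ke/\ki^{a+1}\ke$ are then vector bundles on $X$. Their ranks and Chern classes form the \emph{complete type} of $\ke$.

When $X$ is a curve, Dr\'ezet proved that the quasi locally free sheaves of given complete type form an irreducible set \cite[Th\'eor\`eme C]{D1}. This means that any two of them belong to a flat family of such sheaves over an irreducible variety. The closest later results are the following.
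\begin{itemize}
\item[--] The torsion free sheaves of given complete type form an irreducible stack on a double curve, by Savarese and Viviani \cite{SV}. Bozec \cite{Bo} treats the analogous strata of the global nilpotent cone; see also \cite{Ch}.
\item[--] Savarese \cite{Sa} studies generalized line bundles on primitive curves of any multiplicity. He shows that the Picard group acts transitively on those which are locally isomorphic to a given one.
\item[--] In higher dimension, Dr\'ezet studies vector bundles and coherent sheaves in \cite{D4}, \cite{D5}. For $n=2$ he describes in \cite{D6} the obstructions to the existence of quasi locally free sheaves, using nonabelian cohomology. He also works out the type $\ko_1\oplus\ko_2$ for $X=\PP_2$ or $\PP_1\times\PP_1$ and $L=\omega_X$.
\end{itemize}
We extend Dr\'ezet's theorem in two directions. In dimension one we remove the hypotheses on the curve and on the local structure of the sheaves. In dimension two, where deformations are obstructed, we find exactly the types for which it holds asymptotically.

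\medskip\noindent
{\bf Notations.} Schemes and stacks are locally of finite type over $\CC$, and points are closed unless called generic. We write $\HHom$, $\EEnd$, $\EExt$ for sheaves, $\EEnd_0(V)$ for the traceless endomorphisms of a vector bundle $V$, and \emph{lci} for local complete intersection.

\subsection{Arbitrary curves}

Let $Y$ be any projective scheme of dimension one and $\kf$ any coherent sheaf on $Y$. A sheaf has \emph{local type} $\kf$ if its stalk at each point is isomorphic to that of $\kf$. Let $N_1,\ldots,N_s$ be the distinct indecomposable summands of the stalks of $\kf$ at the generic points of the one-dimensional components of $Y$. In \ref{ctype} we attach to $N_j$ a smooth projective curve $C_j$, and to each sheaf $\ke$ of local type $\kf$ a vector bundle $V_j(\ke)$ on $C_j$. We call $(\deg V_j(\ke))_{j}\in\Z^s$ the \emph{complete type} of $\ke$.

\begin{thmA}
For every $d\in\Z^s$, the sheaves of local type $\kf$ and complete type $d$ form a non-empty irreducible set. The stack of locally trivial families of such sheaves is smooth and irreducible. Every family of sheaves of local type $\kf$ over a reduced connected base is locally trivial, and has constant complete type.
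\end{thmA}

For $Y$ primitive and $\kf$ as in \eqref{type}, this is \cite[Th\'eor\`emes B et C]{D1}. For other $\kf$ these sets are in general smaller than the strata of \cite{SV}, \cite{Bo}, in which the local type may vary.

\subsection{Primitive multiple surfaces}\label{introsurf}

Let $Y$ be a primitive multiple surface, not necessarily projective, and $H$ an ample divisor on $X$. Let $\ke$ be of type \eqref{type}. Let $W_j\subset\ke_{|X}$ be the image of the subsheaf of $\ke$ killed by $\ki^{n_j}$. Then $V_j=V_j(\ke)=W_j/W_{j-1}$ is a vector bundle of rank $m_j$, and
\begin{equation}\label{graded}
G_a(\ke)=(W_s/W_{p-1})\ot L^a\qquad\text{for } n_{p-1}\le a<n_p .
\end{equation}
So the complete type amounts to the classes $\gamma_j=c_1(V_j)\in NS(X)\subset H^2(X,\Z)$ and the integers $c_2(V_j)$, which vanish when $m_j=1$.

Put $\ell_p=n_p-n_{p-1}$. The sheaf $\ki^{n_{p-1}}\ke/\ki^{n_p}\ke$ is a vector bundle on $X_{\ell_p}$. Its determinant $D_p(\ke)$ has first Chern class
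\[\delta_p=\sum_{j\ge p}\big(\gamma_j+m_jn_{p-1}c_1(L)\big).\]

Fix the type, the $\gamma_j$ and a number $b\ge0$. Let $\gM$ be the stack of locally trivial families of sheaves of a given complete type with these data, such that $\mu_{\max}(V_j)\le\mu(V_j)+b$ for all $j$. We say \emph{for large $c_2$} to mean: whenever $c_2(V_j)\ge c$ for every $j$ with $m_j\ge2$, where $c$ depends only on $Y$, $H$ and the fixed data. We call the type \emph{admissible} if there is no $j$ with $m_j=m_{j+1}=1$.

\begin{thmB}
Suppose the type is admissible. For large $c_2$:
\begin{enumerate}
\item $\gM$ is non-empty if and only if each $\delta_p$ is the first Chern class of a line bundle on $X_{\ell_p}$.
\item In that case $\gM$ is irreducible, normal and lci, of dimension
\[-\chi(\EEnd(\ke))+\sum_{p=1}^s h^2(\ko_{\ell_p}).\]
\item For any line bundles $D_p$ on $X_{\ell_p}$ of class $\delta_p$, the locus in $\gM$ where $D_p(\ke)\simeq D_p$ for all $p$ is non-empty and irreducible.
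\end{enumerate}
\end{thmB}

\begin{thmC}
For every non-admissible type there are a projective primitive multiple surface and classes $\gamma_j$ such that, for every $b$, the stack $\gM$ is reducible for large $c_2$.
\end{thmC}

For $n=1$, Theorem B is due to Gieseker--Li \cite{GL} and O'Grady \cite{OG}, and we use their results. The other restrictions are needed already for $n=1$. The stack of all bundles on a surface can be reducible for arbitrarily large $c_2$ \cite[\S3]{BGRS}, and so can the moduli spaces of stable bundles on $\PP_3$ \cite{Ein}.

The new difficulty for $s>1$ is that obstructions remain however general the $V_j$ are, even when the determinants are fixed. We degenerate $Y$ to a trivial multiple surface and $\ke$ to a direct sum. There the remaining obstructions begin with quadratic forms of large rank, and this forces normality.

\subsection{Stable sheaves and sheaves of rigid type}

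Suppose that $H$ is the restriction of an ample line bundle $\ko_Y(1)$. The slope of a sheaf on $Y$ is $\mu=\Deg/R$, where $R=\sum_a\rk G_a$ and $\Deg=\sum_a c_1(G_a)\cdot H$. For a sequence of integers $\alpha=(\alpha_j)\ne(n_j)$ with $0\le\alpha_j\le n_j$, put
\[\mu(\alpha)=\frac{\sum_j\sum_{\alpha_j\le a<n_j}\big(\gamma_j+am_jc_1(L)\big)\cdot H}{\sum_j m_j(n_j-\alpha_j)} .\]
The sheaves of $\gM$ have slope $\mu(0)$. We call $\alpha$ \emph{canonical} if $0\le\alpha_p-\alpha_{p-1}\le\ell_p$ for $2\le p\le s$.

\begin{thmD}
Suppose the type is admissible and the condition of Theorem B(1) holds. For large $c_2$, the $\mu$-semistable quasi locally free sheaves of the given complete type form an irreducible set, possibly empty. This set is non-empty (resp. contains a $\mu$-stable sheaf) if and only if $\mu(\alpha)\le\mu(0)$ (resp. $\mu(\alpha)<\mu(0)$) for every canonical $\alpha$ other than $0$ and $(n_j)$.
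\end{thmD}

These inequalities have the same form as those found on curves by Bozec \cite{Bo} for the nilpotent cone, and in \cite{SV} for double curves; see also \cite{D2}. Our proof is different. The strict inequalities hold, for instance, if $L\cdot H<0$ and $\mu(V_j)+\frac{n_j-1}{2}L\cdot H$ is independent of $j$.

The types $r\ko_n\oplus\ko_k$, $0\le k<n$, are called \emph{rigid} (here $\ko_0=0$). As in \cite{D1}, let $D_{reg}(\ke)\subset\Ext^1(\ke,\ke)$ be the tangent space of the reduced base of the semi-universal deformation of $\ke$. The next result extends \cite[Th\'eor\`eme E, Proposition G]{D1}.

\begin{corE}
\leavevmode
\begin{enumerate}
\item On a primitive multiple curve, $D_{reg}(\ke)=H^1(\EEnd(\ke))$ for every sheaf $\ke$ of rigid type. On a surface this holds for every $\ke$ in $\gM$, if the type is rigid with $r\ge2$ and $c_2$ is large.
\item Let $Y$ be a projective primitive multiple surface. For a rigid type with $r\ge2$ and large $c_2$, the stable sheaves of the given complete type form an open subset $N$ of Simpson's moduli space \cite{Si}. If $N$ is non-empty, for example under the strict inequalities of Theorem D, then $N_{red}$ is irreducible, normal and lci, of dimension
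\[1-\chi(\EEnd(\ke))+h^2(\ko_k)+h^2(\ko_{n-k}).\]
\end{enumerate}
\end{corE}

\subsection{Questions}

We do not describe the components of $\gM$ for non-admissible types. Is their number constant for large $c_2$? We also do not compute the constant $c$. How does its best value grow with $n$?

\subsection{Plan of the following chapters}

Chapter 2 gathers general tools. Theorem A is proved in Chapter 3. Chapter 4 introduces the degeneration to split sheaves. Chapter 5 contains the proofs of Theorems B, C, D and Corollary E.

\section{Preliminaries}

\subsection{Sheaves of given local type}\label{loctype}

Let $Y$ be a proper scheme and $\ka$ a coherent $\ko_Y$-algebra. The stack of coherent right $\ka$-modules is affine and of finite type over the algebraic stack of coherent sheaves on $Y$. By Nakayama's lemma and properness, the modules which are locally free of rank one form an open substack $\Bun(\ka)$.

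Let $\kf$ be a coherent sheaf on $Y$ and $\ka=\EEnd(\kf)$. A sheaf on $S\times Y$ is a \emph{locally trivial family} of local type $\kf$ if it is locally isomorphic to the pull-back of $\kf$. The functors $\HHom(\kf,-)$ and $-\ot_\ka\kf$ identify the stack $\gM(\kf)$ of these families with $\Bun(\ka)$. At a point $\ke$, infinitesimal automorphisms, deformations and obstructions lie in $H^i(\EEnd(\ke))$, for $i=0,1,2$. All this applies equally to a proper morphism $\ky\to T$ and a sheaf on $\ky$ which, locally on $\ky$, are products with $T$.

If $Y$ is projective, the Quot scheme construction presents each open substack of finite type of $\gM(\kf)$ as the quotient of a scheme by a group $\GL_N$. This group is connected. Hence an irreducible open substack gives an irreducible set in the sense of \cite{D1}.

The following is an analogue for modules of a result of Hauser and M\"uller on analytic germs \cite{HM}.

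\begin{proposition}\label{triv}
Let $S$ be reduced and $\ke$ a coherent sheaf on $S\times Y$ all of whose fibres have local type $\kf$. Then $\ke$ is a locally trivial family.
\end{proposition}

\begin{proof}
We may suppose $S$ affine. Fix a point $(s,y)$, and let $\mathfrak m\subset\ko_{Y,y}$ be the maximal ideal. Put $M_k=\kf_y/\mathfrak m^k\kf_y$ and $E_k=\ke\ot\ko_{Y,y}/\mathfrak m^k$. The $\ko_S$-module $E_k$ has constant fibre dimension, so it is locally free.

Let $H_k$ be the sheaf of $\ko_S\ot\ko_{Y,y}$-linear maps $\ko_S\ot M_k\to E_k$. It is the kernel of a map of vector bundles of constant rank. So it is a vector bundle and commutes with passage to fibres. For $l\ge k$ the map $H_l\to H_k$ also has constant rank. For $l\gg k$ its image is therefore a fixed subbundle $H'_k$, and $H'_{k+1}\to H'_k$ is onto.

An isomorphism $\kf_y\simeq(\ke_s)_y$ gives an element of the fibre of $H'_1$ at $s$. Lift it to compatible sections of all the $H'_k$. By Nakayama's lemma they are isomorphisms over $\ko_{S,s}$. Thus $\ke$ and the pull-back of $\kf$ have isomorphic completions at $(s,y)$. Since $\Hom$ commutes with completion, there are surjections between their stalks in both directions. These are isomorphisms.
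\end{proof}

\subsection{Quadratic forms of large rank}

The following argument is familiar from the theory of forms in many variables \cite{Bi}.

\begin{lemma}\label{quad}
Let $f_i=q_i+(\text{terms of degree}\ge3)$, $1\le i\le k$, be power series in $N$ variables, with $q_i$ quadratic forms. Suppose every non-trivial linear combination of the $q_i$ has rank at least $2k+1$. Then $\CC[[x]]/(f_1,\ldots,f_k)$ is a normal domain of dimension $N-k$.
\end{lemma}

\begin{proof}
We may suppose $k>0$. The locus where the $dq_i$ are dependent is the union of the kernels of the non-trivial linear combinations. Its dimension is at most $N-(2k+1)+(k-1)=N-k-2$. So the cone defined by the $q_i$ is a complete intersection, regular in codimension one. It is therefore normal, and integral since it is connected.

As the $q_i$ form a regular sequence, $\CC[x]/(q_i)$ is the associated graded ring of $\CC[[x]]/(f_i)$. A noetherian local ring whose associated graded ring is a normal domain is itself a normal domain \cite[Ch.~VIII, \S1]{ZS}.
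\end{proof}

\subsection{Vector bundles on smooth curves and surfaces}

In stacks of bundles with fixed determinant, the isomorphism of determinants is part of the data.

\begin{lemma}\label{curve}
Let $C$ be a smooth projective curve of genus $g\ge2$. Consider bundles $E,E'$ on $C$ with fixed determinants, of ranks $m,m'\le r$, and of degrees at most $d$ in absolute value. The following loci have codimension at least $g-1-3rd$.
\begin{enumerate}
\item The bundles $E$ with a proper non-zero subbundle of degree $\ge-2d$.
\item If $mm'>1$, the pairs $(E,E')$ with $\Hom(E,E')\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stack of pairs $S\subset E$, with $S$ a subbundle of given rank $k$ and degree, is smooth. Its dimension exceeds that of the stack of bundles $E$ by
\[\chi(\HHom(S,E/S))=k\deg E-m\deg S-k(m-k)(g-1).\]
For $0<k<m$ and $\deg S\ge-2d$ this is at most $3rd-(g-1)$. This proves (1).

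For (2) we may suppose that neither $E$ nor $E'$ has such a subbundle. Both are then stable, so the image of a non-zero map $f:E\to E'$ has degree between $-d$ and $d$. Considering the kernel of $f$ and the saturation of its image, we get $\rk f=m=m'\ge2$. So $E$ is a subsheaf of $E'$ of colength at most $2d$. For fixed $E'$ such subsheaves depend on at most $2md$ parameters, whereas the stack of bundles $E$ has dimension $(m^2-1)(g-1)$.
\end{proof}

Let $(X,H)$ be a smooth polarized surface, $\Lambda$ a line bundle and $b\ge0$. Let $\gB(m,\Lambda,c_2)$ be the stack of bundles $V$ of rank $m$, determinant $\Lambda$ and second Chern class $c_2$, with $\mu_{\max}(V)\le\mu(V)+b$.

\begin{theorem}[Gieseker--Li, O'Grady]\label{GLO}
Let $m\ge2$, let $M$ be a line bundle and $\kappa\ge1$. For $c_2\gg0$:
\begin{enumerate}
\item The $\mu$-stable bundles form a non-empty irreducible open substack of $\gB(m,\Lambda,c_2)$, of dimension $-\chi(\EEnd_0(V))$.
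\item The bundles which are not $\mu$-stable, or satisfy $H^0(\EEnd_0(V)\ot M)\ne0$, form a locus of dimension at most $-\chi(\EEnd_0(V))-\kappa$.
\end{enumerate}
\end{theorem}

The statements on stable bundles are main results of \cite{GL} and \cite{OG}; see also \cite[Ch.~9]{HL}. The estimate for non-stable bundles of bounded instability is in \cite[\S1]{GL}.

Every component of $\gB(m,\Lambda,c_2)$ has dimension at least $-\chi(\EEnd_0(V))$, so this stack is irreducible for $c_2\gg0$. Twisting by $\Pic^0(X)$ shows that the bound on $c_2$ depends on $\Lambda$ only through $c_1(\Lambda)$.

\section{Coherent sheaves on arbitrary curves}

In this chapter $Y$ is a projective scheme of dimension one, $\kf$ is coherent, and $\ka=\EEnd(\kf)$. We use the classical comparison of an order with a maximal order.

\subsection{The complete type}\label{ctype}

Let $m_j$ be the multiplicity of $N_j$ in the generic stalks of $\kf$. The quotient $K_j$ of $\End(N_j)$ by its radical is a division algebra, finite over the function field of a component of $Y_{red}$. It is commutative by Tsen's theorem. So it is the function field of a smooth projective curve $C_j$, with a finite morphism $\pi_j:C_j\to Y$. The product of the generic stalks of $\ka$, modulo its radical, is $\prod_jM_{m_j}(K_j)$.

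Choose a vector bundle $U_j$ on $C_j$ with generic fibre $K_j^{m_j}$ which is preserved by $\ka$. The $\ko_{C_j}$-module generated by $\ka\cdot\ko_{C_j}^{m_j}$ is one. We obtain a morphism of algebras
\[\rho:\ka\longrightarrow\kb=\prod_j\pi_{j*}\EEnd(U_j).\]
Outside a finite set it is surjective with nilpotent kernel.

A sheaf $\ke$ of local type $\kf$ is glued from copies of $\kf$ by a cocycle with values in $\ka^\times$. The same cocycle glues copies of $U_j$ into a vector bundle $V_j(\ke)$. Another choice of $U_j$ shifts $\deg V_j(\ke)$ by a constant.

If $Y$ is primitive and $\kf$ is \eqref{type}, we can take $C_j=X$ and $U_j$ trivial. Then $V_j(\ke)$ is the bundle $W_j/W_{j-1}$ defined as in \ref{introsurf}. By \eqref{graded} our complete type is equivalent to that of \cite{D1}.

\subsection{Irreducibility}

\begin{lemma}\label{steps}
Let $\ka_1\to\ka_2$ be a morphism of coherent $\ko_Y$-algebras which is either
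\begin{enumerate}
\item[(i)] surjective with kernel of finite length, or
\item[(ii)] surjective with kernel of square zero, or
\item[(iii)] injective with cokernel of finite length.
\end{enumerate}
Then $\Bun(\ka_1)\to\Bun(\ka_2)$ is smooth and surjective, with irreducible fibres.
\end{lemma}

\begin{proof}
Both stacks are smooth, since coherent sheaves on $Y$ have no $H^2$. For $P$ in $\Bun(\ka_1)$ the map $\EEnd_{\ka_1}(P)\to\EEnd_{\ka_2}(P\ot_{\ka_1}\ka_2)$ has cokernel of finite length, so it is onto on $H^1$. Hence the morphism is smooth.

We show that the lifts of a given $Q$ in $\Bun(\ka_2)$ are parametrized by a non-empty irreducible variety. The stalks of our algebras are semilocal, so units lift along surjections.

(i) The kernel of $\ka_1^\times\to\ka_2^\times$ has finite support. Use an open cover in which each point of this support lies in only one open set. The cocycle of $Q$ then lifts uniquely, and so $Q$ has a unique lift up to isomorphism.

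(ii) Let $\kj$ be the kernel and $\kj^Q$ its twist by the cocycle of $Q$, acting by conjugation. This is a coherent sheaf. The obstruction to lifting $Q$ lies in $H^2(\kj^Q)=0$. Given one lifted cocycle, all lifts are obtained by multiplying it by $1+u$, where $u$ runs over a vector space of cocycles representing $H^1(\kj^Q)$.

(iii) Let $\mathfrak c=\mathrm{Ann}_{\ko_Y}(\ka_2/\ka_1)\ka_2$. This is a two-sided ideal of finite colength, contained in $\ka_1$. The generators $q$ of the $\ka_2$-module $Q/Q\mathfrak c$ form a non-empty open subset of a vector space. Let $P_q\subset Q$ be the inverse image of $q\ka_1$. If $\tilde q$ is a local generator of $Q$ lifting $q$, then locally $P_q=\tilde q\ka_1$. So the $P_q$ form a family of lifts of $Q$. Every lift $P$ occurs, by taking for $q$ a generator of $P/P\mathfrak c$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\kj=\ker\rho$. For $k\gg0$ the ideal $\kj^k$ has finite length. Lemma \ref{steps} applies to each arrow of
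\[\ka\to\ka/\kj^k\to\ka/\kj^{k-1}\to\cdots\to\ka/\kj\to\kb .\]
An open surjection with irreducible fibres has irreducible inverse image over each irreducible open subset of its target.

By Morita equivalence, $\Bun(\kb)$ is the product of the stacks of bundles of rank $m_j$ on $C_j$. The composite morphism from $\gM(\kf)$ is $\ke\mapsto(V_j(\ke))_j$. Bundles of given rank and degree on $C_j$ form a non-empty smooth irreducible stack. This proves the first two assertions. The last follows from Proposition \ref{triv}.
\end{proof}

\section{Elementary properties of quasi locally free sheaves on surfaces}

We return to the setting of \ref{introsurf}.

\subsection{Determinants}

Fix line bundles $D_p$ on $X_{\ell_p}$ of class $\delta_p$. A \emph{framing} of $\ke$ is a collection of isomorphisms $D_p(\ke)\simeq D_p$. The torus $(\CC^*)^s$ acts by rescaling framings.

Define line bundles $\Lambda_j$ on $X$ by $D_{p|X}=\bigotimes_{j\ge p}(\Lambda_j\ot L^{m_jn_{p-1}})$. A framing induces isomorphisms $\det V_j\simeq\Lambda_j$. So a framed sheaf of $\gM$ gives a point $\pi(\ke)=(V_j)$ of
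\[\gB=\prod_j\gB(m_j,\Lambda_j,c_2(V_j)).\]
The factors with $m_j=1$ are points.

The traces on the bundles $\ki^{n_{p-1}}\ke/\ki^{n_p}\ke$, and the action on the $V_j$, give exact sequences
\begin{gather}
0\to\ka_0\to\EEnd(\ke)\to\bigoplus_p\ko_{\ell_p}\to0,\label{A0}\\
0\to\kr\to\ka_0\to\bigoplus_j\EEnd_0(V_j)\to0,\label{R}
\end{gather}
which define $\ka_0=\ka_0(\ke)$ and $\kr=\kr(\ke)$. Surjectivity is seen on block diagonal endomorphisms of \eqref{type}. In the same way, the determinant map from local automorphisms of $\ke$ to $\prod_p\ko_{\ell_p}^\times$ is surjective.

Thus any two framed sheaves are locally isomorphic, and their infinitesimal automorphisms are the exponentials of sections of $\ka_0$. The usual \v Cech calculation gives the following description of their deformations.

Let $Y$ and the $D_p$ vary in a locally trivial family over a smooth variety $T$, and let $\gS\to T$ be the stack of framed sheaves. At a point $\ke$ over $t$, the automorphism group has dimension $h^0(\ka_0)$. The ring of the semi-universal deformation is
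\begin{equation}\label{hull}
\widehat\ko_{T,t}[[x_1,\ldots,x_N]]/(f_1,\ldots,f_k),\qquad N=h^1(\ka_0),\quad k=h^2(\ka_0).
\end{equation}
On the fibre over $t$ the $f_i$ have no linear terms. Their quadratic terms are the coordinates of the map $H^1(\ka_0)\to H^2(\ka_0)$, $u\mapsto\frac12[u,u]$.

Put $e=-\chi(\ka_0)$. It follows from \eqref{hull} that \emph{every component of a fibre of $\gS\to T$ has dimension at least $e$, and $\gS\to T$ is flat and lci wherever the fibre has dimension $e$.}

\subsection{Degeneration to split sheaves}\label{degen}

Let $\ky$ be the relative spectrum over $Y$ of the algebra $\ko_Y[t,t^{-1}\ki]\subset\ko_Y[t,t^{-1}]$, with projection $q:\ky\to Y$. It is finite over $Y\times\A^1$. Locally it is $X\times\Spec\CC[w]/(w^n)\times\A^1$, with $w=z/t$. Over $\CC^*$ it is $Y\times\CC^*$. Its fibre at $0$ is the trivial multiple surface $Y_0=\Spec_X\bigoplus_{a<n}L^a$.

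From now on $\gS\to\A^1$ is the stack of sheaves on the fibres of $\ky$ with the given complete type and bound $b$, framed by the $q^*D_p$. Its fibre $\gS_1$ is the stack of framed sheaves of $\gM$, and over $\CC^*$ it is $\gS_1\times\CC^*$. The morphism $\pi$ extends to $\gS\to\gB$. We use two degenerations.

\smallskip
(a) For $\ke$ in $\gS_1$ let $\widetilde\ke=\sum_{a\ge0}t^{-a}\ki^a\ke[t]\subset\ke[t,t^{-1}]$. This construction is additive and local, so $\widetilde\ke$ is a locally trivial family of type \eqref{type} on $\ky$. Multiplication by $t^{-n_{p-1}}$ identifies $q^*(\ki^{n_{p-1}}\ke/\ki^{n_p}\ke)$ with the corresponding subquotient of $\widetilde\ke$, as one checks on local bases. So the framing extends. The fibre of $\widetilde\ke$ at $0$ is $\bigoplus_aG_a(\ke)$. By \eqref{graded} this is
\[\Phi(W_\bullet)=(W_s\ot_{\ko_X}\ko_{Y_0})\Big/\sum_jW_j\ot\ki^{n_j},\]
where $\ki$ now denotes the ideal of $X$ in $Y_0$. Its framing is induced by the isomorphisms $\det V_j\simeq\Lambda_j$.

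\smallskip
(b) The construction $\Phi$ makes sense for any family of filtered bundles on $X$. The Rees construction degenerates $W_\bullet$ to $\bigoplus V_j$ over $\A^1$, keeping the quotients $V_j$ constant. Applying $\Phi$, we degenerate $\Phi(W_\bullet)$ within $\gS_0$ to the \emph{split sheaf}
\[\ke_V=\bigoplus_jV_j\ot_{\ko_X}\ko_{n_j},\qquad V=(V_j)\in\gB .\]

\smallskip
In both degenerations the fibres over $\CC^*$ are isomorphic up to rescaling of the framing. The sheaves $\EEnd(\ke)$, $\ka_0$ and $\kr$ form flat families. So their Euler characteristics can be computed on $\ke_V$, and $h^2(\kr(\ke))\le h^2(\kr(\ke_V))$.

\subsection{Endomorphisms of split sheaves}

As an $\ko_X$-module,
\[\EEnd(\ke_V)=\bigoplus_{i,j}\ \bigoplus_{\max(0,n_j-n_i)\le a<n_j}A_{ij}^a,\qquad A_{ij}^a=\HHom(V_i,V_j)\ot L^a .\]
Composition maps $A_{jk}^{a'}\times A_{ij}^a$ to $A_{ik}^{a+a'}$, and is zero if $a+a'\ge n_k$. In particular $\chi(\EEnd(\ke))$ and $e$ depend only on the complete type.

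For $0\le a<n$, we call \emph{large} the bundles $\EEnd_0(V_j)\ot L^a$ with $m_j\ge2$, and the bundles $\HHom(V_i,V_j)\ot L^a$ with $i\ne j$ and $m_im_j>1$.

\begin{lemma}\label{bracket}
The sheaf $\ka_0(\ke_V)$ is a direct sum of large bundles and of line bundles. If the type is admissible, then for each of these line bundles $\Lambda$ there are large summands $P,Q$ such that the bracket on $P\times Q$, taken modulo the large summands, is a perfect pairing with values in $\Lambda$.
\end{lemma}

\begin{proof}
Let $f$ be an endomorphism, and $\theta_j^a\in L^a$ the trace of its component in $A_{jj}^a$. Then $f\in\ka_0$ if and only if $\sum_{j\ge p}\theta_j^a=0$ for all $p$ and all $a<\ell_p$. Put $\varepsilon_j=\mathrm{id}_{V_j}/m_j$. It follows that $\ka_0$ is the direct sum of large bundles and of the following line bundles:
\begin{enumerate}
\item[(i)] $L^a(\varepsilon_p-\varepsilon_{p-1})$ for $p\ge2$ and $\ell_p\le a<n_p$, the term $\varepsilon_{p-1}$ being omitted if $a\ge n_{p-1}$;
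\item[(ii)] the summands $A_{ij}^a$ with $i\ne j$ and $m_i=m_j=1$.
\end{enumerate}

In case (i) take $P=A_{p,p-1}^0$ and $Q=A_{p-1,p}^a$. They are large by admissibility. For local sections $u$ of $P$ and $v$ of $Q$, the bracket $[v,u]$ equals $\tr(vu)(\varepsilon_p-\varepsilon_{p-1})$ modulo the traceless summands.

In case (ii), admissibility gives an index $p$ strictly between $i$ and $j$ with $m_p\ge2$. If $i<j$ take $P=A_{ip}^{a-(n_j-n_p)}$ and $Q=A_{pj}^{n_j-n_p}$. If $i>j$ take $P=A_{ip}^0$ and $Q=A_{pj}^a$. These exponents lie in the allowed ranges. Since $i\ne j$ we have $[v,u]=vu$, which is the contraction of $V_p$ with $V_p^*$.
\end{proof}

\section{Families of quasi locally free sheaves}

Except in \ref{counter} and in the statements on curves, the type is admissible. Constants depend only on $Y$, $H$, the type, the $\gamma_j$ and $b$. In particular they do not depend on the $c_2(V_j)$ or on the $D_p$. We write $O(\nu)$ for a quantity bounded in absolute value by a constant times $\nu$.

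\subsection{Local study at split sheaves}

The maximal slopes of the bundles $(A_{ij}^a)^*\ot\omega_X$ are bounded by a constant, since $\mu_{\max}$ is additive on tensor products. The Le Potier--Simpson estimate \cite[\S3.3]{HL} bounds $h^0$ of a bundle in terms of its rank and maximal slope. By Serre duality there is therefore a constant $h$ such that
\[h^2(\kr(\ke_V))\le h^2(\ka_0(\ke_V))\le h\qquad\text{for all }V\in\gB .\]

Let $\nu$ be a large integer and $C\in|\nu H|$ a smooth connected curve. Its genus is $g=\frac12\nu^2H^2+O(\nu)$. Call $V\in\gB$ \emph{good} if $H^2(P(-C))=0$ for every large bundle $P$. This is an open condition. It implies that $H^2(P)=0$ and that $H^1(P)\to H^1(P_{|C})$ is onto. Taking $P=\EEnd_0(V_j)$, we see that restriction to $C$ is a smooth morphism from the good locus to the stack of tuples of bundles on $C$ with fixed determinants.

\begin{lemma}\label{good}
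Fix $\nu$ and $\kappa$. For large $c_2$, the stack $\gB$ is irreducible of dimension $-\sum_j\chi(\EEnd_0(V_j))$, and the points which are not good have codimension at least $\kappa$.
\end{lemma}

\begin{proof}
Theorem \ref{GLO} gives the first assertion and, by Serre duality, deals with the bundles $\EEnd_0(V_j)\ot L^a$. It remains to consider the locus where $\Hom(V_j,V_i\ot M)\ne0$, for $i\ne j$, $m_im_j>1$ and $M=\omega_X\ot L^{-a}(C)$.

Choose a smooth curve $C'\in|\nu'H|$ with $\nu'\gg\nu$. Comparing slopes gives $\Hom(V_j,V_i\ot M(-C'))=0$. So a non-zero map $V_j\to V_i\ot M$ stays non-zero on $C'$. The degrees on $C'$ grow linearly with $\nu'$ and the genus grows quadratically. By Lemma \ref{curve}(2) we can fix $\nu'$ so that the pairs of bundles on $C'$ admitting a non-zero map have codimension at least $\kappa$.

By Theorem \ref{GLO}, for large $c_2$ all the groups $H^2(\EEnd_0(V_k)(-C'))$ vanish outside a locus of codimension at least $\kappa$. Outside this locus restriction to $C'$ is smooth, so inverse images keep their codimension.
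\end{proof}

\begin{proposition}\label{normal}
If $\nu$ exceeds a suitable constant and $V$ is good, then at the point $\ke_V$ the morphism $\gS\to\A^1$ is flat, and its fibre is normal of dimension $e$.
\end{proposition}

\begin{proof}
Let $\xi$ be a non-zero linear form on $H^2(\ka_0)$. By \eqref{hull} and Lemma \ref{quad}, it suffices to show that the symmetric bilinear form $\xi([u,v])$ on $H^1(\ka_0)$ has rank at least $2h+1$.

The large summands have no $H^2$. So $\xi$ is non-zero on $H^2(\Lambda)$ for one of the line bundles $\Lambda$ of Lemma \ref{bracket}. Its restriction is given by a non-zero section $\sigma$ of $\Sigma=\omega_X\ot\Lambda^{-1}$. Let $P,Q$ be as in that lemma. Then $H^1(Q)^*=H^1(P\ot\Sigma)$. Up to sign, the restriction of our form to $H^1(P)\times H^1(Q)$ is the multiplication map
\[\sigma:H^1(P)\longrightarrow H^1(P\ot\Sigma).\]

For $\nu$ large, $\Sigma(-C)$ has negative degree, so $\sigma_{|C}\ne0$. Then $\sigma:P_{|C}\to(P\ot\Sigma)_{|C}$ has cokernel of finite length, and both arrows in
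\[H^1(P)\longrightarrow H^1(P_{|C})\overset{\sigma}{\longrightarrow}H^1((P\ot\Sigma)_{|C})\]
are onto. Their composite factors through $H^1(P\ot\Sigma)$. Hence the rank is at least $h^1((P\ot\Sigma)_{|C})\ge g-O(\nu)$. This exceeds $2h+1$ for $\nu$ large.
\end{proof}

\subsection{Irreducibility}\label{irred}

\begin{proof}[Proof of Theorem B]
The condition in (1) is necessary, because $D_p(\ke)$ has class $\delta_p$. Suppose it holds, and choose any $D_p$ of class $\delta_p$. Fix $\nu$ as in Proposition \ref{normal}, and take $c_2$ large enough for Lemma \ref{good} with $\kappa=h+2$. Call a point of $\gS$ good if its image in $\gB$ is good.

\step{1}{The good sheaves}
Let $\Omega\subset\gS$ be the locus where $\gS\to\A^1$ is flat with normal fibre of dimension $e$. It is open \cite[11.1.1, 12.1.6]{EGA} and normal, so its connected components are irreducible. It is invariant under rescaling of framings. Over $\CC^*$ it has the form $\Omega_1\times\CC^*$.

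By Proposition \ref{normal}, $\Omega$ contains the good split sheaves. They are parametrized by a non-empty open substack of the irreducible stack $\gB$. So they lie in a single connected component $\Omega^\circ$.

Let $\ke\in\gS_1$ be good, and consider the two degenerations of \ref{degen}. The special point of (b) lies in $\Omega^\circ$. By openness and invariance under rescaling, the whole of (b) lies in $\Omega^\circ$. This includes the special point of (a). For the same reasons the whole of (a) lies in $\Omega^\circ$.

Thus $\gS_1^{good}\times\CC^*$ is an open substack of $\Omega^\circ$. It is non-empty, because the good part of $\Omega^\circ$ is non-empty and flat over $\A^1$. Hence $\gS_1^{good}$ is non-empty, irreducible and normal, of dimension $e$.

\step{2}{The other sheaves}
By \eqref{R}, the fibre of $\pi:\gS_1\to\gB$ has at $\ke$ the tangent space $H^1(\kr)$ and an automorphism group of dimension $h^0(\kr)$. Its dimension there is at most
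\[h^1(\kr)-h^0(\kr)=-\chi(\kr)+h^2(\kr)\le-\chi(\kr)+h .\]
Since $\dim\gB-\chi(\kr)=e$, the complement of $\gS_1^{good}$ has dimension at most $e-\kappa+h=e-2$.

Every component of $\gS_1$ has dimension at least $e$. So $\gS_1$ is irreducible of dimension $e$, and it is lci by \eqref{hull}. It is normal by Serre's criterion. This proves (1) and (3).

\step{3}{Varying the determinants}
Let $\gP$ be the stack of tuples $(D_p)$ of line bundles of classes $\delta_p$. It is smooth, since Picard schemes are smooth in characteristic zero. Its dimension is $\sum_p(h^1(\ko_{\ell_p})-h^0(\ko_{\ell_p}))$. The exponential sequence is exact on non-reduced complex spaces. With GAGA it gives an exact sequence
\[H^1(\ko_{\ell_p})\to\Pic(X_{\ell_p})\to H^2(X,\Z).\]
So $\gP$ is connected, hence irreducible.

The fibres of $\gM\to\gP$ are the stacks $\gS_1$, and our bound on $c_2$ is the same for all of them. Apply \eqref{hull} over a smooth atlas of $\gP$. We find that $\gM\to\gP$ is flat and lci, with irreducible normal fibres of dimension $e$. Hence $\gM$ is irreducible, normal and lci, of dimension $e+\dim\gP$. By \eqref{A0} this is the number in (2).
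\end{proof}

\subsection{Non-admissible types}\label{counter}

\begin{proof}[Proof of Theorem C]
Suppose $m_j=m_{j+1}=1$. Let $B$ be an elliptic curve, $X=B\times\PP_1$ and $Y=X\times\Spec\CC[z]/(z^n)$. Let $M$ be the pull-back of $\ko_{\PP_1}(-2)$ to $X$. Take $\gamma_j=c_1(M)$ and $\gamma_i=0$ for $i\ne j$.

For $\ke$ in $\gM$ we have $V_j\ot V_{j+1}^{-1}=M\ot\Theta$, with $\Theta\in\Pic^0(B)$. The bundle $W_{j+1}/W_{j-1}$ is an extension with class in $H^1(M\ot\Theta)$. Fix a fibre $\PP_1$ of $X\to B$, and consider the open conditions
\begin{enumerate}
\item[(i)] $\Theta$ is non-trivial;
\item[(ii)] $W_{j+1}/W_{j-1}$ restricts to $\ko(-1)^{\oplus2}$ on that fibre.
\end{enumerate}
Under (i) we have $H^1(M\ot\Theta)=0$ by the K\"unneth formula, so the restriction is $\ko(-2)\oplus\ko$. The two conditions are therefore disjoint.

Both occur for large $c_2$. Choose $\mu$-stable bundles $V_i$ with the required Chern classes for $i\ne j,j+1$. Form their direct sum with $(M\ot\Theta)\oplus\ko_X$ in case (i). In case (ii) use instead the pull-back of the extension $0\to\ko(-2)\to\ko(-1)^{\oplus2}\to\ko\to0$. Then apply $\Phi$ to the evident filtration. So $\gM$ is reducible.
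\end{proof}

\subsection{Stable sheaves}\label{stable}

\begin{proof}[Proof of Theorem D]
\leavevmode

\step{1}{Irreducibility, and necessity of the inequalities}
If $\ke$ is $\mu$-semistable, its quotient $W_s=\ke_{|X}$ satisfies $\mu_{\min}(W_s)\ge\mu(0)$. The ranks and degrees of the $W_j$ and $V_j$ are fixed. So we can bound in turn $\mu_{\max}(W_s)$, $\mu_{\max}(W_j)$, $-\mu_{\min}(W_j)$, $-\mu_{\min}(V_j)$ and $\mu_{\max}(V_j)$ from above, independently of $c_2$. For a suitable $b$, the $\mu$-semistable sheaves therefore form an open substack of $\gM$, and Theorem B applies.

If $\alpha$ is canonical, the subsheaf $\bigoplus m_jz^{\alpha_j}\ko_{n_j}$ of \eqref{type} is preserved by all local endomorphisms. So it defines a subsheaf of $\ke$. This subsheaf is filtered with quotients $V_j\ot L^a$, $\alpha_j\le a<n_j$, and has slope $\mu(\alpha)$. Hence the inequalities are necessary.

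Now suppose that the strict inequalities hold and that no sheaf of $\gS_1$ is $\mu$-stable. We derive a contradiction. The proof for semistability is the same, using subsheaves of strictly larger slope.

\step{2}{Specializing a destabilizing subsheaf}
Let $\beta$ be a constant, specified in Step 3. Take $\nu$ large, and then $c_2$ large as in \ref{irred}. We may suppose that $C$ is cut out on $X$ by a section of $\ko_Y(\nu)$. Restriction to $C$ is smooth on the good locus of $\gB$. By Lemma \ref{curve}(1) there is thus a good $V$ such that each $V_{j|C}$ is stable and has no proper non-zero subbundle of degree $\ge-\beta\nu$.

The pull-back of our section to $\ky$ defines a family of primitive multiple curves $Z_t$. The sheaves of $\gS$ restrict to a flat family on these curves, of slope $\nu\mu(0)$. Let $\mathfrak U\subset\Omega^\circ$ be an open neighbourhood of $\ke_V$, of finite type and invariant under rescaling. It is irreducible of dimension $e+1$.

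Let $\gQ\to\mathfrak U$ be the relative Quot scheme of subsheaves $\ke'\subset\ke_{|Z_t}$ with $0<R(\ke')<R(\ke)$ and $\mu(\ke')\ge\nu\mu(0)$. Finitely many Hilbert polynomials occur, so it is proper over $\mathfrak U$. For $t\ne0$, a saturated destabilizing subsheaf of $\ke$ restricts to such an $\ke'$. So some irreducible component $\gQ'$ maps onto $\mathfrak U$, and
\begin{equation}\label{dimQ}
\dim\gQ'\ge e+1 .
\end{equation}

The rescaling torus is connected, so it preserves $\gQ'$. An automorphism of $\ke_V$ which is scalar on each summand changes the framing by a rescaling. So the torus of these automorphisms preserves the fibre of $\gQ'$ over $\ke_V$. This fibre is projective, hence contains a fixed point. That point is a subsheaf $\ke'=\bigoplus_j\ke'_j$ of $\kn=\ke_{V|Z_0}$, with $\ke'_j\subset\kn_j=(V_j\ot\ko_{n_j})_{|Z_0}$.

\step{3}{The shape of $\ke'$}
The filtration by the $\ki^a\kn_j$ induces on $\ke'_j$ a filtration with quotients $S_{ja}\subset(V_j\ot L^a)_{|C}$. Their ranks do not decrease with $a$, for $a<n_j$. Stability of $V_{j|C}$ bounds each $\deg S_{ja}$ from above by $O(\nu)$. The sum of these degrees is at least $R(\ke')\nu\mu(0)$. So each of them is $O(\nu)$, with a constant independent of $\beta$.

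Choose $\beta$ so that this estimate gives $\deg(S_{ja}\ot L^{-a})\ge-\beta\nu$. Then each $S_{ja}$ is zero or has rank $m_j$. Let $\alpha_j$ be the least $a$ with $S_{ja}\ne0$, or $n_j$ if there is none. Then
\[\ke'\subset\kn'=\bigoplus_j\ki^{\alpha_j}\kn_j,\qquad\operatorname{length}(\kn'/\ke')=O(\nu).\]
We have $\alpha\ne0,(n_j)$ and $\nu\mu(\alpha)=\mu(\kn')\ge\mu(\ke')\ge\nu\mu(0)$. So $\alpha$ is not canonical.

\step{4}{The tangent space of $\gQ$}
Put $\kn''=\kn/\kn'$. The sheaf $\HHom(\kn',\kn'')$ is a direct sum of bundles $(\HHom(V_i,V_j)\ot L^a)_{|C}$. These are semistable of degree $O(\nu)$, so its space of sections has dimension $O(\nu)$. Since $\kn''$ is torsion free, restriction gives an injection
\begin{equation}\label{inj}
\HHom(\kn',\kn'')\longrightarrow\HHom(\ke',\kn'').
\end{equation}
Its cokernel lies in $\EExt^1(\kn'/\ke',\kn'')$, so it has length $O(\nu)$. Thus $\dim\Hom(\ke',\kn'')=O(\nu)$. Also $\dim\Hom(\ke',\kn'/\ke')=O(\nu)$, because $\ke'$ is locally free of bounded rank over $\ko_C$. Hence
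\[\dim\Hom(\ke',\kn/\ke')=O(\nu).\]

As $\alpha$ is not canonical, there is a $p$ with $\alpha_p<\alpha_{p-1}$ or $\alpha_p>\alpha_{p-1}+\ell_p$. Let $P=A_{p,p-1}^0$ in the first case and $P=A_{p-1,p}^{\ell_p}$ in the second. This is a large summand of $\ka_0$. The natural map $P_{|C}\to\HHom(\kn',\kn'')$ is the inclusion of a direct summand. By goodness and \eqref{inj}, the composite
\[H^1(P)\to H^1(P_{|C})\to H^1(\HHom(\ke',\kn''))\subset\Ext^1(\ke',\kn'')\]
has rank at least $h^1(P_{|C})-O(\nu)\ge g-O(\nu)$. It factors through the natural map
\[\omega:H^1(\ka_0)\longrightarrow\Ext^1(\ke',\kn/\ke'),\]
so $\rk\omega\ge g-O(\nu)$.

A first order deformation $u\in H^1(\ka_0)$ lifts to $\gQ$ only if $\omega(u)=0$. Its lifts then form a torsor under $\Hom(\ke',\kn/\ke')$. Counting also the parameter $t$, the dimension of $\gQ$ at our point is at most
\[1+h^1(\ka_0)-h^0(\ka_0)-\rk\omega+O(\nu)\le e+1+h-g+O(\nu).\]
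For $\nu$ large this contradicts \eqref{dimQ}.
\end{proof}

\subsection{Sheaves of rigid type}

The openness in the next lemma is proved in \cite{D1} for curves and in \cite{D6} for $n=2$.

\begin{lemma}\label{rigid}
Let $Y$ be a primitive multiple scheme and $\ke$ a flat family of sheaves on $Y$ over a reduced scheme $S$. If $\ke_{s_0}$ is quasi locally free of rigid type, then $\ke$ is a locally trivial family over a neighbourhood of $s_0$.
\end{lemma}

\begin{proof}
Write locally $Y=U\times\Spec\CC[z]/(z^n)$. By flatness, $\ke$ is free over $\ko_{S\times U}$, of rank $R=rn+k$, near any point of $\{s_0\}\times U$. Multiplication by $z$ then gives a morphism to the variety of $R\times R$ matrices $\phi$ with $\phi^n=0$.

The orbit with $r$ Jordan blocks of size $n$ and one of size $k$ is open in this variety, since it maximizes the ranks of all powers of $\phi$. As $S$ is reduced, the morphism factors through this orbit near our point. The stabilizer is an extension of a product of general linear groups by a unipotent group. So the orbit map has Zariski local sections, and in a suitable local basis $z$ acts by a constant matrix. We conclude by properness of $Y$.
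\end{proof}

\begin{proof}[Proof of Corollary E]
On a curve, let $\gM$ denote the stack of Theorem A. By Lemma \ref{rigid}, the sheaves of $\gM$ form an open substack $\mathfrak C$ of the stack of coherent sheaves, and the universal family over $\mathfrak C_{red}$ is locally trivial. This gives a morphism $\mathfrak C_{red}\to\gM$.

The stack $\gM$ is reduced, by Theorem A on a curve. On a surface it is reduced by Theorem B, since rigid types with $r\ge2$ are admissible. So $\gM\to\mathfrak C$ factors through $\mathfrak C_{red}$, and $\gM=\mathfrak C_{red}$. The tangent space of $\gM$ at $\ke$ is $H^1(\EEnd(\ke))$, which proves (1).

Stable sheaves are $\mu$-semistable, so they lie in $\gM$ for $b$ as in Step 1 of \ref{stable}. The stable locus of $\gM$ is a $\CC^*$-gerbe over $N_{red}$. Assertion (2) now follows from Theorems B and D.
\end{proof}

\end{document}
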